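\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newtheorem*{remark}{Remark}
\newcommand{\term}{\textbf}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\overset{\leftrightarrow}{\gamma}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\len}{len}

\title[Birkhoff sections with arbitrary boundary]{Eulerian weights, cut-and-paste, and Birkhoff sections with arbitrary boundary for geodesic flows}
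\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every signed collection of oriented closed geodesics on a closed hyperbolic surface determines a polytope, which we describe by finitely many Eulerian conditions. When the collection bounds a Birkhoff section for the geodesic flow, the integer points in the interior of the polytope classify such sections. The boundary need not be symmetric, and its signs and multiplicities are arbitrary, so this extends a theorem of Cossarini and Dehornoy to all Birkhoff sections. We also characterize the boundaries. Up to taking multiples, a collection bounds a Birkhoff section exactly when its negative part can be cut and pasted into its positive part together with a symmetric filling multicurve, and the class of every section arises in this way. The classification also holds for orientable hyperbolic orbifolds.
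\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the set of all Birkhoff sections for the geodesic flow of a hyperbolic surface. We describe it in terms of curves drawn on the surface.

Let $\Sigma=\HH/G$ be a closed oriented hyperbolic surface and $M$ its unit tangent bundle. A \term{Birkhoff section} is a compact surface in $M$ that meets every orbit within a bounded time, whose interior is embedded and transverse to the geodesic flow, and whose boundary covers finitely many periodic orbits. Following \cite[\S3.3]{CD}, we view it as a global cross section of the flow blown up along these orbits. Each boundary orbit has a non-zero integer multiplicity. We orient $M$ as in \cite{CD}, so that the annulus of vectors crossing a closed geodesic in a given direction has multiplicities $-1$.

Cossarini and Dehornoy \cite{CD} classified the sections whose boundary consists of both lifts of a filling collection of geodesics, all with multiplicity $-1$. They ask for a polytope that does the same for non-symmetric boundaries \cite[\S5]{CD}, as one does on the flat torus \cite{Deh}. They also observe that their constructions do not reach the \emph{mixed} sections, whose multiplicities have both signs. We remove the restrictions on symmetry, signs and multiplicities.

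Closed geodesics are primitive and oriented unless otherwise stated. We write $\bar\alpha$ for the reverse of $\alpha$ and $\vec\alpha$ for its lift to $M$. A \term{signed collection} is a non-zero integer combination $m=\gamma_--\gamma_+$ of closed geodesics, where $\gamma_-$ and $\gamma_+$ have positive coefficients and no common term. We look for sections with boundary $-\vec m=\vec\gamma_+-\vec\gamma_-$.

\begin{introtheorem}\label{T:A}
For every signed collection $m=\gamma_--\gamma_+$ on $\Sigma$, the following are equivalent:
\begin{enumerate}
\item some positive multiple of $-\vec m$ bounds a Birkhoff section;
\item some Eulerian weight with boundary $-\vec m$ is everywhere positive;
\item for some $N\ge1$ and some filling collection $\beta$, one can cut and paste $N\gamma_-$ into $N\gamma_++\beta+\bar\beta$.
\end{enumerate}
When they hold, the isotopy classes of Birkhoff sections with boundary $-\vec m$ correspond bijectively to the integer points in the interior of the polytope $P_m$ of classes of Eulerian weights with boundary $-\vec m$.
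\end{introtheorem}

We now explain the terms of this statement, and then compare it with earlier work.

\subsection*{Eulerian weights.}
Let $L$ be a finite union of periodic orbits and $\sigma\in H_2(M,L;\RR)$. We denote by $\langle\sigma,\vec\alpha\rangle$ the intersection number with a periodic orbit, which is first pushed into its stable manifold if it lies in $L$. Enlarging $L$ embeds $H_2(M,L;\RR)$ in a larger space and does not change these numbers. We call $\sigma$ \term{positive}, or \term{non-negative}, if all of them are.

The classes with boundary $-\vec m$ form an affine space $\mathcal A_m$. It is non-empty when $m$ is null-homologous in $\Sigma$, and is then directed by $H_2(M;\RR)\simeq H^1(\Sigma;\RR)$. Its integer points are the integral classes. The polytope $P_m$ lies in $\mathcal A_m$, and its interior is taken there.

Choose a filling collection $\gamma$ of unoriented closed geodesics containing those of $m$, and let $\sg$ be the union of their lifts in both directions. The lifts of $\gamma$ to $\HH$ are called \term{walls}. They divide $\HH$ into vertices, edges and faces. A face \term{sees} a wall $\ell$ if no wall disjoint from $\ell$ separates it from $\ell$. For a cell $f$, let $\PP_f$ be the set of endpoints of the walls seen by the faces containing $f$. This is a finite subset of the circle at infinity $\Sph$.

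Identify $T^1\HH$ with $\HH\times\Sph$ using forward endpoints. A \term{rectangle} is a product $e\times J$, where $e$ is an edge and $J$ is a component of $\Sph\setminus\PP_e$. Let $\eta$ be a $G$-invariant real function on rectangles. For $\xi\in\Sph$ not an endpoint of a wall, define a 1-chain $z_\xi$ as follows: orient each edge $e$ so that $\xi$ is on its left, and give it the coefficient $\eta(e\times J)$, where $J\ni\xi$. The function $\eta$ is \term{Eulerian} if every $z_\xi$ is a cycle. This is a finite system of linear equations. An \term{Eulerian weight} is a non-negative Eulerian function.

An Eulerian function defines an explicit 2-chain with boundary in $\sg$ (Lemma~\ref{L:chain}), and hence a class $[\eta]$ and a boundary. The Eulerian coorientations of \cite{CD} are a special case (Example~\ref{E:coor}). Let $n(\gamma)$ be the sum of $|\PP_F|$ over the faces $F$ modulo $G$, and let $i$ denote the geometric intersection number.

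\begin{introtheorem}\label{T:B}
For $\gamma$ filling and $\sigma\in H_2(M,\sg;\RR)$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is non-negative;
\item $\langle\sigma,\vec\alpha\rangle\ge0$ for the finitely many closed geodesics $\alpha$ with $i(\gamma,\alpha)\le n(\gamma)$;
\item $\sigma$ is the class of an Eulerian weight, which can be chosen integral if $\sigma$ is.
\end{enumerate}
Likewise, $\sigma$ is positive if and only if the inequalities in \textup{(2)} are strict, and if and only if it is the class of an everywhere positive real Eulerian weight.

If $\gamma$ is in general position, with $v$ double points and $t$ orbits of triples of pairwise crossing walls, then $n(\gamma)\le 8v+6t$.
\end{introtheorem}

In particular $P_m$ does not depend on $\gamma$.

\subsection*{Cutting and pasting.}
Move every geodesic of $\gamma_-$ by the same small distance to its right. The result is a directed 4-valent graph $\Gamma$, on which $\gamma_-$ defines a circulation. Let $\widetilde\Gamma$ be its preimage in $\HH$. A \term{route} for a closed geodesic is a closed directed path in $\Gamma$ that is homotopic to it and whose lifts to $\HH$ are simple. An \term{eight} is a pair of simple directed cycles of $\widetilde\Gamma$, one clockwise and one counterclockwise, with a common vertex.

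Let $\delta$ be a sum of closed geodesics, with repetitions allowed. To \term{cut and paste} $N\gamma_-$ into $\delta$ is to write the circulation $N\gamma_-$ as a sum of routes, one for each term of $\delta$, and of projections of eights. Straightening the routes and shrinking the eights sweeps out a class $T$ with boundary $\vec\delta-N\vec\gamma_-$, called the \term{trace} (Definition~\ref{D:trace}). For a sum $\beta$ of closed geodesics, let $\sigma_\beta$ be half the class of the set of unit vectors based on $\beta$, cooriented by the flow. This is the class $\sigma_\pm$ of \cite{CD}.

\begin{introtheorem}\label{T:C}
A rational class $\sigma\in\mathcal A_m$ is positive if and only if there are $N\ge1$, a filling sum $\beta$ of closed geodesics, and a cut-and-paste of $N\gamma_-$ into $N\gamma_++\beta+\bar\beta$ whose trace $T$ satisfies
\[N\sigma=T+\sigma_\beta.\]
\end{introtheorem}

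So every Birkhoff section comes, up to homology and multiples, from the center of one of the polytopes of \cite{CD}, by a single cut-and-paste performed inside its own negative boundary.

\subsection*{Fibered cones and homotopic circulations.}
The existence of some polytope classifying the sections follows from the theory of Schwartzman and Fried \cite{Schw,Fri}. As in \cite{CD}, the point is to identify it on the surface. In general the cone of positive classes can be computed from a Markov partition \cite{Fri} or from a veering triangulation \cite{LMT}. Tsang \cite{Tsa} constructed explicit veering branched surfaces in $M\setminus\sg$ when $\gamma$ has no triple point and no triangular face. Theorem~\ref{T:B} needs no such hypothesis. Its partitions of $\Sph$ are in the spirit of Bowen and Series \cite{BS}, and its potentials play the role of the eikonal functions of \cite{CD}.

Theorem~\ref{T:C} is harder, and takes up most of the paper. Its closest relative is Schrijver's homotopic circulation theorem \cite{Sch}, which states that curves can be routed fractionally in an undirected graph on a surface exactly when intersection numbers do not forbid it. Theorem~\ref{T:C} is a directed analog that keeps track of a 2-dimensional homology class, with intersections in $M$ as the obstruction. Neumann-Coto \cite{NC} related cut-and-paste to length inequalities. Two ideas in our proof are borrowed. The uncrossing of minimizing curves is classical in Aubry--Mather theory \cite{Ban}. The use of lengths to measure boxes of geodesics goes back to Otal \cite{Ota}, and is central to the work of Mart\'inez-Granado and Thurston on symmetric curve functionals \cite{MT}.

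\begin{remark}
Let $m=\gamma+\bar\gamma$ with $\gamma$ filling. Condition (3) of Theorem~\ref{T:A} holds with $N=1$ and $\beta=\gamma$. For $h\in H^1(\Sigma;\RR)$ we have $\langle\sigma_\gamma+h,\vec\alpha\rangle=\frac12i(\gamma,\alpha)+h(\alpha)$. Hence $P_m-\sigma_\gamma$ is half the closed dual unit ball of the intersection norm, and we recover the polytope of \cite{CD}.
\end{remark}

\begin{remark}
Our constructions produce explicit 2-chains. To pass from these to embedded surfaces we use the criterion of Schwartzman and Fried. The proof of Theorem~\ref{T:C} gives no bound on $N$, whereas Theorem~\ref{T:B} is finite and involves no multiple.
\end{remark}

\subsection*{Extension to orbifolds.}
The description by Eulerian weights and the classification remain valid on closed orientable hyperbolic 2-orbifolds; see Section~\ref{S:orb}.

\section{Eulerian weights and proof of Theorem~\ref{T:B}}\label{S:weights}

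In this section $\gamma$ is filling, and may have multiple points of any order. The faces are compact convex polygons. We often use that two axes of elements of $G$ with a common endpoint coincide. The circle $\Sph$ is oriented counterclockwise.

\subsection{A cell decomposition of the unit tangent bundle}

\begin{lemma}\label{L:see}
Each set $\PP_F$ is finite. If two faces $F,F'$ are adjacent along a wall $\ell_0$, then every point of $\PP_F$ on the side of $\ell_0$ containing $F'$ belongs to $\PP_{F'}$.
\end{lemma}

\begin{proof}
If $F$ saw infinitely many walls, a sequence of them would shrink to a point $\xi\in\Sph$. The ray from an interior point of $F$ to $\xi$ leaves $F$ across a wall. This wall separates $F$ from almost all terms of the sequence, which is absurd.

Now let $F$ see a wall $\ell$ with an endpoint on the side of $F'$. A wall separating $F'$ from $\ell$ cannot be $\ell_0$, so it would also separate $F$ from $\ell$.
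\end{proof}

The union $N(\ell)$ of the faces that see $\ell$ is an intersection of half-planes. By the lemma and cocompactness, it lies within bounded distance of $\ell$. Its quotient by the stabilizer of $\ell$ is therefore a compact annulus.

The products of a cell $f$ of $\HH$ with a point of $\PP_f$ or with a component of $\Sph\setminus\PP_f$ form a $G$-invariant cell decomposition of $\HH\times\Sph$. It descends to $M$, where it has $n(\gamma)$ cells of dimension 3 and contains $\sg$ in its 1-skeleton. The 2-cells are the rectangles, which are cooriented by the flow, and the polygons $F\times\{\xi\}$, which are tangent to it. For any $\xi\in\Sph$, we write $z_{\xi+}$ and $z_{\xi-}$ for the one-sided limits of the chains $z_{\xi'}$, taken edge by edge.

\begin{lemma}\label{L:chain}
Over $\ZZ$ or $\RR$, recording the coefficients of the rectangles is an isomorphism from the cellular 2-cycles of $(M,\sg)$ to the Eulerian functions. The cycle corresponding to $\eta$ has boundary $-\sum m(\beta)\vec\beta$, where $m(\beta)$ is found as follows. If an oriented wall $\ell$ lifts $\beta$ and ends at $\xi$, then $z_{\xi+}-z_{\xi-}$ is homologous to $m(\beta)\beta$ in the annulus $N(\ell)/\mathrm{Stab}(\xi)$.
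\end{lemma}

\begin{proof}
Let $J=(y_1,y_2)$, and orient $e$ with $J$ on its left. With our orientation of $M$, the boundary of the rectangle is
\[e\times\{y_2\}-e\times\{y_1\}-\partial e\times J.\]
Consider the sum of the rectangles with coefficients $\eta$. The part of its boundary that lies in the fibers vanishes exactly when $\eta$ is Eulerian, and the polygons cannot contribute to this part. The remaining part is $-\sum_\xi(z_{\xi+}-z_{\xi-})\times\{\xi\}$, where $\xi$ runs over the forward endpoints of oriented walls $\ell$. If $\eta$ is Eulerian, then $z_{\xi+}-z_{\xi-}$ is a cycle in $N(\ell)/\mathrm{Stab}(\xi)$. It is uniquely the sum of a multiple of the core and the boundary of a combination of faces. This determines $m(\beta)$ and the coefficients of the polygons $F\times\{\xi\}$.
\end{proof}

In particular every class in $H_2(M,\sg)$ is the class of an Eulerian function.

\begin{example}\label{E:coor}
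Let $\beta$ be a component of $\gamma$. The function equal to $\frac12$ on the rectangles above $\beta$ and to $0$ elsewhere is Eulerian, because $z_\xi$ is half a sum of entire walls. Its class is $\sigma_\beta$. Given a coorientation of the edges of $\gamma$, put the weight $1$ on the rectangles toward which it points and $0$ on the others. This weight is Eulerian exactly when the coorientation is, and its chain is then the complex $S^\times(\eta)$ of \cite{CD}.
\end{example}

\subsection{Intersection with periodic orbits}
For a cycle $z$ made of edges and two faces $F,F'$, let $z(F,F')$ be the algebraic intersection of $z$ with a path from $F$ to $F'$. Crossings from right to left count positively.

\begin{lemma}\label{L:period}
Let $\eta$ be Eulerian. Let $g\in G\setminus\{1\}$ have attracting point $\xi$, and let $\alpha$ be its closed geodesic, possibly multiple. For every face $F$,
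\[\langle[\eta],\vec\alpha\rangle=z_{\xi+}(F,gF)=z_{\xi-}(F,gF).\]
This number is a sum of $i(\gamma,\alpha)$ values of $\eta$, one for each crossing of $\alpha$ with $\gamma$.
\end{lemma}

\begin{proof}
The cycles $z_{\xi\pm}$ are $g$-invariant, so the choice of $F$ is irrelevant. Let $\kappa$ be a generic curve at small constant distance from the axis of $g$. Then $\kappa\times\{\xi\}$ projects to a push-off of $\vec\alpha$ in its stable manifold. Take a period of $\kappa$ from a point $p$ inside a face $F$ to $gp$. Move it to a level $\xi'$ close to $\xi$, on either side, and close it up with the arc $\{gp\}\times[\xi',g\xi']$, which lies in a 3-cell. This homotopy avoids $\sg$, and the only 2-cells met by the new loop are rectangles. This gives the formula. Finally, $\kappa$ crosses only the walls that cross the axis, each of them once and toward $\xi$.
\end{proof}

For instance $\langle\sigma_\beta,\vec\alpha\rangle=\frac12i(\beta,\alpha)$ for every $\alpha$.

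\begin{lemma}\label{L:cofinite}
If $\langle\sigma,\vec\alpha\rangle\ge0$ for all but finitely many closed geodesics $\alpha$, then $\sigma$ is non-negative.
\end{lemma}

\begin{proof}
Represent $\sigma$ by an Eulerian function. Let $g$ correspond to a closed geodesic $\alpha$ and have fixed points $g^\pm$, and let $h\in G$ not preserve its axis. The attracting point $\xi_n$ of $g^nh$ tends to $g^+$, and its repelling point tends to $h^{-1}g^-$. The limit geodesic is not an axis, so for large $n$ the axis of $g^nh$ does not project to an exceptional geodesic. Hence
\[0\le z_{\xi_n+}(F,g^nhF)=\sum_{j=0}^{n-1}z_{g^{-j}\xi_n+}(F,gF)+O(1).\]
We have $g^{-j}\xi_n=g^{n-j}h\xi_n$, and $h\xi_n\to hg^+\ne g^-$. So $g^{-j}\xi_n$ is close to $g^+$ for all but a bounded number of $j$. By Lemma~\ref{L:period} the sum is $n\langle\sigma,\vec\alpha\rangle+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
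Let $\mathcal G$ be the finite directed graph whose vertices are the 3-cells of $M$ and whose arrows are the rectangles, directed by the flow.

\begin{lemma}\label{L:cycle}
For every directed cycle of $\mathcal G$ with $n$ arrows there is a closed geodesic $\alpha$, possibly multiple, such that $i(\gamma,\alpha)\le n$ and the sum of any Eulerian function $\eta$ along the cycle is $\langle[\eta],\vec\alpha\rangle$.
\end{lemma}

\begin{proof}
Lift the cycle to a sequence of 3-cells $F_j\times I_j$, $0\le j\le n$, the last being the image of the first under some $g\in G$. By Lemma~\ref{L:see}, the $j$th rectangle is $e_j\times I_j$, where $e_j=F_{j-1}\cap F_j$. Thus $I_0\supset I_1\supset\dots\supset I_n=gI_0$, and every step crosses a wall toward $I_n$. The first wall is never crossed back, so $g\ne1$.

Since $g\overline{I_0}\subset\overline{I_0}$, the attracting point $\xi$ of $g$ belongs to $\overline{I_n}$. The points close to $\xi$ on one of its sides then lie in every $I_j$. So the sum is one of the numbers $z_{\xi\pm}(F_0,gF_0)$, and Lemma~\ref{L:period} applies. The sequence of faces projects to a loop homotopic to $\alpha$ that crosses $\gamma$ exactly $n$ times.
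\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Lemma~\ref{L:period} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2), and represent $\sigma$ by an Eulerian function $\eta$, integral if $\sigma$ is. Simple directed cycles of $\mathcal G$ have at most $n(\gamma)$ arrows. By Lemma~\ref{L:cycle}, $\eta$ has non-negative sum on each of them, and hence on every directed cycle.

Let $u(X)$ be the least sum of $\eta$ along a directed path, possibly empty, that ends at the vertex $X$. Adding the boundary of the 3-chain $\sum u(X)X$ changes the value of $\eta$ on an arrow $X\to Y$ into $\eta+u(X)-u(Y)\ge0$. This proves (3). If the inequalities in (2) are strict, define $u$ using $\eta-\eps$ for a small $\eps>0$. The new weight is then at least $\eps$ everywhere, and such a weight has a positive class by Lemma~\ref{L:period}.

For the last assertion, fix a wall $\ell$ with $k_\ell$ crossings per period. The other walls that meet the interior of $N(\ell)$ are those that cross $\ell$. So the quotient annulus has $2k_\ell+X_\ell$ faces, where $X_\ell$ is the number of its interior vertices off the core. Each such vertex gives a triple of pairwise crossing walls containing $\ell$. Summing over unoriented walls modulo $G$, we get $n(\gamma)=2\sum(2k_\ell+X_\ell)\le8v+6t$.
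\end{proof}

\section{Routes, eights and uncrossing}

We now fix $m=\gamma_--\gamma_+$. A point near a crossing of $\gamma_-$ lies at a given small distance $s>0$ to the right of at most two geodesics through that crossing. Hence $\Gamma$ has only transverse double points, and its isotopy class does not depend on $s$. We write $\Gamma_\beta$ for the curve of $\Gamma$ that follows $\beta$. Whenever finitely many other geodesics are given, we put $\Gamma$ in general position with respect to them by a small isotopy.

\subsection{Traces}
The lift $\vec c$ of a closed directed path $c$ in $\Gamma$ consists of its unit tangent vectors, completed at each corner by the shorter arc of the fiber. As a 1-chain it depends only on the circulation defined by $c$, and it does so linearly. So $\vec c$ makes sense for every real circulation $c$.

If $c$ is a route for $\beta$, it lifts to a simple curve in the annular cover associated with $\beta$. Round its corners and isotope it to the core. The tangent vectors sweep out a 2-chain $A(c)$ in $M$, with $\partial A(c)=\vec\beta-\vec c$.

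If $\zeta$ is an eight, isotope its two cycles to small circles around a common vertex, and let the radii tend to zero. Their lifts tend to the same fiber with opposite orientations. This gives a 2-chain $A(\zeta)$ with $\partial A(\zeta)=-\vec\zeta$.

\begin{defi}\label{D:trace}
The trace of a cut-and-paste of $N\gamma_-$, with routes $c_j$ and eights $\zeta_j$, is the class
\[T=\sum A(c_j)+\sum A(\zeta_j)-NA_0,\qquad\text{where }A_0=\sum_\beta\gamma_-(\beta)A(\Gamma_\beta).\]
\end{defi}

A \term{line} is a simple bi-infinite directed path in $\widetilde\Gamma$ whose ends converge to two distinct points of $\Sph$. We write $U_c$ for the closed region on the left of a line $c$. Let $\lambda$ be an oriented geodesic in general position with respect to $\widetilde\Gamma$, having no endpoint in common with the lines considered. Let $H$ and $H'$ be the closed half-planes on its right and on its left. Taking closures in $\HH\cup\Sph$, define the \term{excess}
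\[\ex(c,\lambda)=\chi(\overline{U_c}\cap\overline H)-\chi(\overline{U_{c_0}}\cap\overline H),\]
where $c_0$ is the geodesic with the same ends as $c$. For an eight $\zeta$ with counterclockwise disc $D$ and clockwise disc $D'$, define
\[\ex(\zeta,\lambda)=\chi(D\cap H)+\chi(D'\cap H')-1.\]

These intersections are disjoint unions of discs, so $\chi$ counts components. Both excesses are non-negative. Indeed, the subtracted term in $\ex(c,\lambda)$ is $1$ if $\overline{U_c}$ and $\overline H$ meet at infinity and $0$ otherwise, and the common vertex of $D$ and $D'$ lies in $H$ or in $H'$. Both vanish when $\lambda$ misses the curves.

Moreover $\ex(c,\lambda)$ is \term{local}: it is at most the number of crossings of $c$ with $\lambda$, and it depends only on the part of $c$ between the first and the last crossing. This is because that part determines the topological type of the pair $(c,\lambda)$ in the closed disc.

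\begin{lemma}\label{L:excess}
Let $c$ be a route for $\beta$, with a lift $\tilde c$ to $\HH$, let $\zeta$ be an eight, and let $\alpha\ne\beta,\bar\beta$ be a closed geodesic. Then
\[\langle A(c),\vec\alpha\rangle=\sum_\lambda\ex(\tilde c,\lambda),\qquad\langle A(\zeta),\vec\alpha\rangle=\sum_\lambda\ex(\zeta,\lambda),\]
where $\lambda$ runs over the lifts of $\alpha$, taken modulo the stabilizer of $\tilde c$ in the first sum.
\end{lemma}

\begin{proof}
Take the isotopies generic. The swept surface meets $\vec\lambda$ when the moving curve is tangent to $\lambda$ with the same direction. Let $\kappa$ be the curvature of the curve and $\nu$ its normal velocity, both measured toward its left.

Let $\theta$ be the Liouville form. The flow directs the kernel of $d\theta$, so by our convention and Stokes' formula a surface is positively transverse to it where $-d\theta>0$. On the swept surface, $-d\theta$ has density $\kappa\nu$, by the first variation of length. So the intersection has the sign of $\kappa\nu$.

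At such a tangency, the Euler characteristic of the part of $H$ lying on the left of the curve changes by $-\operatorname{sign}(\kappa\nu)$. For example, a disc disappears when $\kappa,\nu>0$, and two discs merge when $\kappa,\nu<0$. At a tangency with opposite directions it does not change. Summing over the isotopy gives the first formula.

In the same way, the counterclockwise cycle of $\zeta$ contributes $\chi(D\cap H)-\mathbf 1_H(p)$, where $p$ is the common vertex. By reflection, the clockwise cycle contributes $\chi(D'\cap H')-\mathbf 1_{H'}(p)$.
\end{proof}

The orbits $\vec\alpha$ span $H_1(M;\RR)\simeq H_1(\Sigma;\RR)$. So the lemma shows that, up to homology, $A(c)$ and $A(\zeta)$ do not depend on the choices made. By continuity the trace does not depend on $s$.

\begin{prop}\label{P:trace}
The trace of a cut-and-paste is non-negative.
\end{prop}

\begin{proof}
Let $\alpha$ be different from the geodesics of $\gamma_-$, from those of the routes, and from their reverses. For $s$ small, a lift of $\alpha$ crosses a lift of $\Gamma_\beta$ at most once, so $\langle A_0,\vec\alpha\rangle=0$. Then $\langle T,\vec\alpha\rangle\ge0$ by Lemma~\ref{L:excess}. We conclude by Lemma~\ref{L:cofinite}.
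\end{proof}

\subsection{Existence of routes}

\begin{lemma}\label{L:strong}
If $\mathcal A_m$ contains a positive class, then any vertex of $\widetilde\Gamma$ can be joined to any other by a directed path, and every closed geodesic has a route.
\end{lemma}

\begin{proof}
Let $\sigma\in\mathcal A_m$ be positive, and let $\gamma$ be filling and contain the geodesics of $m$. For $\alpha$ not in $\gamma$, the symmetry $\langle\sigma,\partial\sigma_\alpha\rangle=\langle\sigma_\alpha,\partial\sigma\rangle$ reads
\[\langle\sigma,\vec\alpha\rangle+\langle\sigma,\vec{\bar\alpha}\rangle=\tfrac12\bigl(i(\gamma_-,\alpha)-i(\gamma_+,\alpha)\bigr).\]
By Theorem~\ref{T:B} and Lemma~\ref{L:period}, there is therefore $\eps>0$ such that $i(\gamma_-,\alpha)-i(\gamma_+,\alpha)\ge\eps\, i(\gamma,\alpha)$. Lemma~\ref{L:cofinite}, applied to $\sigma_{\gamma_-}-\sigma_{\gamma_+}-\eps\sigma_\gamma$, extends this to all $\alpha$. Thus
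\begin{equation}\label{E:dom}
i(\gamma_-,\alpha)>i(\gamma_+,\alpha)\quad\text{for every closed geodesic }\alpha.
\end{equation}
In particular $\gamma_-$ fills, so $\widetilde\Gamma$ is connected and its faces are discs.

Suppose that the set $X$ of vertices reachable from some vertex is proper. There are edges between $X$ and its complement, and all of them point into $X$. Orient their dual edges so as to have $X$ on the left. At each face, as many of these enter as leave. So there is an infinite dual path that always crosses $\widetilde\Gamma$ in the same direction. Its projection to $\Sigma$ contains a loop $\alpha$ with the same property. This loop is essential, and
\[i(\gamma_-,\alpha)\le|[\gamma_-]\cdot[\alpha]|=|[\gamma_+]\cdot[\alpha]|\le i(\gamma_+,\alpha),\]
which contradicts \eqref{E:dom}.

Finally, let $g\in G$ be primitive. A directed path from a vertex to its image under $g$ gives a closed path of degree $1$ in $\HH/\langle g\rangle$. It splits into simple cycles, each of degree $0$ or $\pm1$. One of them has degree $1$, and it is a route.
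\end{proof}

\begin{lemma}\label{L:span}
For every integral circulation $c$ on $\Gamma$, of any signs, there is $K\ge0$ such that $c+K\gamma_-$ is a sum of routes.
\end{lemma}

\begin{proof}
After adding a multiple of $\gamma_-$, we may write $c$ as a sum of closed directed paths. Each of them is a succession of stretches along the curves $\Gamma_\beta$, separated by corners whose angles lie in a finite subset of $(0,\pi)$. Insert many full turns along $\Gamma_\beta$ in each stretch. The lifts become simple quasi-geodesics, with constants independent of the number of turns.

Two distinct lifts of geodesics of $\gamma_-$ can follow each other closely in the same direction only for a bounded time. So a broken line with such long stretches is determined by its ends. It is therefore invariant under their stabilizer, and each of our paths is a multiple of a route. The curves $\Gamma_\beta$ are routes too, and adding some of them completes the inserted turns to a multiple of $\gamma_-$.
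\end{proof}

\subsection{Uncrossing}
The next lemma is where eights come from.

\begin{lemma}\label{L:match}
Consider two oriented Jordan curves in general position on the sphere. Call a complementary region black if it is on the left of both curves, and white if it is on the right of both. Suppose that one black region and one white region are marked. Then there is a bijection between the unmarked black regions and the unmarked white regions in which corresponding regions share a crossing.
\end{lemma}

\begin{proof}
We use induction on the number of crossings. If there is none, there is one region of each color. Otherwise, each of the two discs bounded by the first curve contains at least two regions that are bigons. So some bigon $B$ is unmarked, and we remove it by an isotopy. If $B$ is neither black nor white, the colored regions and their incidences with the other crossings do not change, and we are done.

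Suppose that $B$ is black, the white case being symmetric. Its removal merges the white regions $W_1,W_2$ at its corners. These are distinct. Otherwise the new white region would not be a disc, so the new curves would be disjoint with a white annulus between them, and no black region would remain. Apply the induction hypothesis. The merged region is either marked or matched through a crossing. Say that this mark or crossing comes from $W_1$. Then we match $W_2$ with $B$.
\end{proof}

Two lines are \term{linked} if their ends are four distinct points that alternate on $\Sph$. In this case, their \term{box} $Q$ is the set of oriented geodesics going from the arc between the two starting points to the arc between the two final points. Two lines are \term{cofinal} if they agree outside a compact set. In this case we put $Q=\emptyset$.

\begin{lemma}[Uncrossing]\label{L:uncross}
Let $c,c'$ be linked or cofinal lines. The unbounded boundary components of $U_c\cap U_{c'}$ and of $U_c\cup U_{c'}$ are lines $c\wedge c'$ and $c\vee c'$. One of these begins like $c$ and ends like $c'$, and the other begins like $c'$ and ends like $c$. There are finitely many eights $\zeta_j$ such that
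\[c+c'=c\wedge c'+c\vee c'+\sum\zeta_j\]
as 1-chains and, for every $\lambda$ in general position,
\[\ex(c,\lambda)+\ex(c',\lambda)+\mathbf 1_Q(\lambda)=\ex(c\wedge c',\lambda)+\ex(c\vee c',\lambda)+\sum\ex(\zeta_j,\lambda).\]
\end{lemma}

\begin{proof}
Call a union of faces of $\widetilde\Gamma$ \term{left-closed} if it contains the face on the left of an edge whenever it contains the face on the right. At each of its vertices, such a set consists of consecutive corners, including the one on the left of both strands. So it is a subsurface, bounded by disjoint simple directed paths. The sets $U_c$ and $U_{c'}$ are left-closed, and so are their intersection and their union.

The lines $c,c'$ are disjoint or equal outside a compact set. It follows that $U_c\cap U_{c'}$ is the disjoint union of $U_{c\wedge c'}$ and finitely many counterclockwise discs. Likewise $U_c\cup U_{c'}$ is $U_{c\vee c'}$ minus the interiors of finitely many clockwise discs. This gives the statement about the ends.

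View $c,c'$ as Jordan curves on the sphere $\HH\cup\{\infty\}$. Where they touch or overlap, they run in the same direction. So pushing $c'$ slightly to its left puts them in general position without creating, splitting or merging colored regions. Mark the two unbounded colored regions. Lemma~\ref{L:match} then groups the discs into eights. The identity of 1-chains is the boundary of
\[\mathbf 1_{U_c}+\mathbf 1_{U_{c'}}=\mathbf 1_{U_c\cap U_{c'}}+\mathbf 1_{U_c\cup U_{c'}}.\]

For the last identity, apply the additivity of $U\mapsto\chi(\overline U\cap\overline H)$ to the same four sets. A counterclockwise disc $D$ contributes $\chi(D\cap H)$. If a clockwise disc $D'$ meets $\lambda$ in $k$ segments, removing its interior adds $k-\chi(D'\cap H)=\chi(D'\cap H')-1$.

It remains to compare the terms coming from the four geodesics. They cancel in the cofinal case. In the linked case, let $I,I',K$ be the arcs at infinity of $U_c,U_{c'},H$. The number of arcs among $I,I'$ that meet $K$ exceeds the number among $I\cap I',I\cup I'$ by $1$ if $K$ meets both $I$ and $I'$ but not $I\cap I'$, and by $0$ otherwise. The first case occurs exactly when $\lambda\in Q$.
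\end{proof}

\section{Birkhoff sections with arbitrary boundary}

We prove Theorem~\ref{T:C} by convex duality. A linear form that might obstruct a cut-and-paste assigns a cost to each route. In \ref{S:cost} and \ref{S:opt} we use the cheapest routes to attach a non-negative number to each box. In \ref{S:stair} we cut a non-negative class into boxes and add up these numbers. We conclude in \ref{S:end}. Until then we assume that $\mathcal A_m$ contains a positive class, so that Lemma~\ref{L:strong} applies.

\subsection{A cone of chains, and costs}\label{S:cost}
Let $W$ be the space of real 2-chains, modulo boundaries, whose boundary has the form $\vec\delta-\vec c$, where $\delta$ is a real combination of the geodesics of $\gamma_+$ and $c$ is a real circulation on $\Gamma$. It is finite-dimensional. Let $\mathcal C\subset W$ be the convex cone generated by
\begin{itemize}
\item[(a)] the chains $A(c)$, where $c$ is a route for a geodesic of $\gamma_+$;
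\item[(b)] the chains $A(c)+A(c')+\sigma_\beta$, where $\beta$ is any closed geodesic and $c,c'$ are routes for $\beta,\bar\beta$;
\item[(c)] the chains $A(\zeta)$, where $\zeta$ is an eight.
\end{itemize}

\begin{prop}\label{P:cone}
Let $Z=\tau+\sum t_jA(c_j)$, where $\tau$ is a non-negative class, the $c_j$ are routes and $t_j\ge0$. Suppose that $Z\in W$, and that the part $\delta$ of its boundary has non-negative coefficients. Then $Z$ lies in the closure of $\mathcal C$.
\end{prop}

Fix a linear form $\Phi$ on $W$ that is non-negative on $\mathcal C$. We must show that $\Phi(Z)\ge0$.

Choose a filling collection $\gamma$ containing the geodesics of $m$, of $\partial\tau$ and of the routes $c_j$. Choose closed geodesics $\alpha_1,\dots,\alpha_d$ outside $\gamma$ that form a basis of $H_1(\Sigma;\RR)$. An element $Y\in W$ is determined by its boundary $\vec\delta-\vec c$ and by its intersections with the $\vec\alpha_r$. So we can write
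\[\Phi(Y)=w(c)-\pi(\delta)+\langle Y,\vec k\rangle,\]
where $w$ is a real function on the edges of $\Gamma$, $\pi$ is linear, and $k=\sum k_r\alpha_r$. The values of $w$ and the $k_r$ may have any signs. From now on $\lambda$ denotes a lift of some $\alpha_r$, and $k_\lambda=k_r$. For a box $Q$, let $k(Q)$ be the finite sum $\sum_{\lambda\in Q}k_\lambda$.

Call the closed geodesics other than the $\alpha_r$ and $\bar\alpha_r$, and also their lifts, \term{allowed}. The \term{cost} of a route $c$ for an allowed geodesic $\beta$ is
\[E(c)=w(c)+\langle A(c),\vec k\rangle.\]
Fixing a route for $\bar\beta$ and using (b), we see that the costs of the routes for $\beta$ are bounded below. Replacing $w$ by $w+\eps$, with $\eps>0$, keeps $\Phi$ non-negative on $\mathcal C$, and it suffices to prove $\Phi(Z)\ge0$ after this change. Then only finitely many routes for $\beta$ have cost below a given bound, so the least cost $\LL(\beta)$ is attained. By (a), we have $\pi(\beta)\le\LL(\beta)$ for $\beta$ in $\gamma_+$.

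Extend $\LL$ linearly and write $\partial\tau=-\vec m_\tau$. If $c_j$ is a route for $\beta_j$, then $\delta=\sum t_j\beta_j-m_\tau$. Hence
\[\Phi(Z)=\sum t_jE(c_j)-\pi(\delta)+\langle\tau,\vec k\rangle\ge\LL(m_\tau)+\langle\tau,\vec k\rangle.\]
Proposition~\ref{P:cone} is thus reduced to the inequality
\begin{equation}\label{E:goal}
\LL(m_\tau)+\langle\tau,\vec k\rangle\ge0.
\end{equation}

\subsection{Costs of lines}\label{S:opt}
For each allowed $\beta$ choose a route of least cost, with a base vertex. Every allowed oriented axis $a$, going from $a^-$ to $a^+$, is then accompanied by a periodic line $p_a$ with one base vertex in each period. Let $\Lambda$ be the set of ends of allowed axes. It is $G$-invariant and dense in $\Sph$, and it contains the endpoints of the walls.

A line is \term{tame} if it begins with an initial ray of some $p_a$ and ends with a final ray of some $p_b$. There is a tame line between any two distinct points of $\Lambda$. Indeed, take disjoint rays and join them by a simple directed path. Keep the part of this path from its last visit to the first ray until its next visit to the second.

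We distribute masses along a tame line $c$. We put $w(e)$ at the midpoint of each edge $e$, and $k_\lambda\ex(c,\lambda)$ at the first crossing with each $\lambda$. By Lemma~\ref{L:excess}, a period of $p_a$ carries the mass $\LL(\beta)$, where $a$ lifts $\beta$. In the disc model, only finitely many $\lambda$ have Euclidean diameter above a given bound. So, by locality, far along its two rays the masses of $c$ are those of $p_a$ and $p_b$.

Put $\rho_-(a^-)=\rho_+(a^+)=\LL(\beta)/\len(\beta)$. Let $h_\xi(o,q)=\lim_{r\to\xi}\bigl(d(o,r)-d(q,r)\bigr)$ be the Busemann cocycle. For $o\in\HH$ and a tame line $c$ from $x$ to $y$, define
\[E_o(c)=(\text{mass of $c$ between $q$ and $q'$})-\rho_-(x)h_x(o,q)-\rho_+(y)h_y(o,q'),\]
where $q,q'$ are base vertices far along the initial and final rays. The result does not depend on $q,q'$. We have $E_{go}(gc)=E_o(c)$ for $g\in G$, and
\begin{equation}\label{E:base}
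E_{o'}(c)=E_o(c)+\rho_-(x)h_x(o,o')+\rho_+(y)h_y(o,o').
\end{equation}

\begin{lemma}\label{L:submod}
If the tame lines $c,c'$ are linked or cofinal, with box $Q$, then
\[E_o(c)+E_o(c')+k(Q)\ge E_o(c\wedge c')+E_o(c\vee c').\]
\end{lemma}

\begin{proof}
The two sides involve the same rays. Cut them at the same distant base vertices, so that the Busemann terms cancel. With finitely many exceptions, a geodesic $\lambda$ that meets $c\cup c'$ meets only one distant ray, and puts the same masses on both sides. Sum the identities of Lemma~\ref{L:uncross} over the edges, with weights $w$, and over the remaining $\lambda$, with weights $k_\lambda$. By Lemma~\ref{L:excess}, the difference of the two sides is $\sum\Phi(A(\zeta_j))$. This is non-negative by (c).
\end{proof}

\begin{lemma}\label{L:min}
For every tame line $c$ from $a^-$ to $a^+$, we have $E_o(c)\ge E_o(p_a)$.
\end{lemma}

\begin{proof}
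Write $p=p_a$, and let $g$ be the translation by one period along $a$. The tame lines from $a^-$ to $a^+$ are cofinal with $p$. The difference $\Delta(c)=E_o(c)-E_o(p)$ does not depend on $o$, so it is $g$-invariant. Suppose that it takes a negative value at $c$. By Lemma~\ref{L:submod}, it is negative at $c\vee p$ or at $c\wedge p$. We treat the first case; the second is obtained by exchanging left and right.

We may then choose $c$ with $U_c\supset U_p$ and $\Delta(c)<0$, and with as few faces in $U_c\setminus U_p$ as possible. Put $c_1=c$ and $c_{n+1}=c_n\vee g^nc$. The region $U_{c_n}$ is the union $V_n=\bigcup_{0\le j<n}g^jU_c$ with its holes filled. It does not contain $g^nU_c$. Otherwise it would contain $gU_{c_n}$, which is impossible because $U_{c_n}\setminus U_p$ is bounded and non-empty.

So the region of $c_n\wedge g^nc$ contains $U_p$ and is strictly contained in $g^nU_c$. By the choice of $c$, we get $\Delta(c_n\wedge g^nc)\ge0$. Lemma~\ref{L:submod} and induction now give
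\begin{equation}\label{E:lin}
\Delta(c_n)\le n\,\Delta(c).
\end{equation}

The set $V=\bigcup_{j\in\ZZ}g^jU_c$ is connected, left-closed and $g$-invariant. It contains $U_p$ and lies within bounded distance of it. So $\partial V$ consists of one $g$-periodic line $p'$ and of cycles of bounded size. The line $p'$ lifts a route for the same geodesic $\beta$ as $p$, of some cost $E'\ge\LL(\beta)$.

Remove two balls of large fixed radius around $o$ and $g^no$. Then $\partial V_n$ agrees with $\partial V$ between the balls and with $p$ beyond them. Hence $c_n$ consists of a ray of $p$, an arc of bounded length, $n-O(1)$ periods of $p'$, another arc of bounded length, and a ray of $p$. All these lines lie in a fixed neighborhood of $a$, which each $\lambda$ meets in a set of uniformly bounded diameter. By locality, $\Delta(c_n)=n(E'-\LL(\beta))+O(1)$. This contradicts \eqref{E:lin}.
\end{proof}

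For distinct $x,y\in\Lambda$, let $D_o(x,y)$ be the infimum of $E_o$ over the tame lines from $x$ to $y$.

\begin{lemma}\label{L:box}
The number $D_o(x,y)$ is finite. If $y_1,y_2,x,x'\in\Lambda$ are in counterclockwise order, with $x=x'$ permitted, then
\begin{equation}\label{E:box}
D_o(x,y_1)+D_o(x',y_2)-D_o(x,y_2)-D_o(x',y_1)+k\bigl([x,x']\times[y_1,y_2]\bigr)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=a^-$ and $y=b^+$. If $a=b$, finiteness is Lemma~\ref{L:min}. Otherwise the four points $a^\pm,b^\pm$ are distinct. Allowed axes are dense among geodesics, so there is one, $f$, such that $(x,y)$ is linked with $(b^-,f^+)$ and $(x,f^+)$ is linked with $(f^-,a^+)$. Fix tame lines $c'$ from $b^-$ to $f^+$ and $c''$ from $f^-$ to $a^+$.

Let $c$ be any tame line from $x$ to $y$. Uncrossing it with $c'$ gives a line with the ends of $b$ and a line from $x$ to $f^+$. Uncrossing the latter with $c''$ gives lines with the ends of $a$ and of $f$. By Lemmas~\ref{L:submod} and~\ref{L:min},
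\[E_o(c)\ge E_o(p_a)+E_o(p_b)+E_o(p_f)-E_o(c')-E_o(c'')-k(Q')-k(Q''),\]
where the boxes $Q',Q''$ do not depend on $c$. So $D_o(x,y)$ is finite. Inequality \eqref{E:box} is trivial if $x=x'$. Otherwise it follows by taking infima in Lemma~\ref{L:submod}.
\end{proof}

\subsection{Staircases and proof of Proposition~\ref{P:cone}}\label{S:stair}
We return to the walls of $\gamma$, and vertices and edges now refer to them. For a vertex $v$, let $\iota_v$ be the involution of $\Sph$ induced by the half-turn about $v$. The geodesics that cross an edge $vv'$ fill the region between the graphs of $\iota_v$ and $\iota_{v'}$. We replace these graphs by staircases, so that the region becomes a union of boxes.

\begin{lemma}\label{L:stair}
There is a $G$-equivariant family of step functions $r_v:\Sph\to\Lambda$, each with finitely many jumps, all in $\Lambda$, such that away from the jumps:
\begin{enumerate}
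\item the geodesic from $r_v(\xi)$ to $\xi$ passes within distance $1$ of $v$;
\item if $\xi$ is on the left of an oriented edge $vv'$, then $\xi,r_v(\xi),r_{v'}(\xi)$ are in counterclockwise order, the last two being possibly equal.
\end{enumerate}
\end{lemma}

\begin{proof}
All choices are made on finitely many orbits. Fix a small $\eps>0$. For each oriented wall $\ell$ through $v$, choose an arc $K(v,\ell)$ around $\ell^+$ whose ends are in $\Lambda$ and are seen from $v$ at an angle very close to $\eps$ from $\ell^+$. The arcs at a given vertex are disjoint, and $K(v',\ell)\subset K(v,\ell)$ when $v'$ follows $v$ on $\ell$. Put $r_v=\ell^-$ on $K(v,\ell)$. Outside these arcs, let $r_v$ be a step function that approximates $\iota_v$ finely. Then (1) holds.

Let $vv'$ be an edge of $\ell$, and let $\xi$ be on its left. For fine approximations, $r_v(\xi)$ and $r_{v'}(\xi)$ lie in the closed arc on the right of $\ell$, which runs from $\ell^-$ to $\ell^+$. So (2) holds on $K(v,\ell)$, where $r_v=\ell^-$, and on $K(v',\bar\ell)$, where $r_{v'}=\ell^+$.

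The other points $\xi$ lie in a compact arc on which $\iota_v(\xi)$ strictly precedes $\iota_{v'}(\xi)$. As $\eps\to0$, the arcs attached to the other walls through $v$ and $v'$ shrink to points different from $\ell^\pm$. So for small $\eps$ the changes made on these arcs preserve the strict order. Once $\eps$ is fixed, so does a fine enough approximation elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cone}]
By Theorem~\ref{T:B}, $\tau$ is the class of an Eulerian weight $\eta\ge0$. For each edge $e$, subdivide $\Sph$ at the points of $\PP_e$ and at the jumps of the two step functions attached to its vertices. For each resulting arc $J=(y_1,y_2)$, orient $e$ from $v$ to $v'$ with $J$ on its left, and put $x=r_v(J)$ and $x'=r_{v'}(J)$. By Lemma~\ref{L:stair}, inequality \eqref{E:box} applies. Multiply it by the value of $\eta$ on the rectangle containing $e\times J$. Then sum over the arcs $J$ and over the edges modulo $G$. We show that the result is \eqref{E:goal}.

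\emph{The terms in $D$.} For an arc $J$ with ends in $\Lambda$ on which $r_v$ is constant, put
\[\omega_v(J)=D_v(r_v(J),y_2)-D_v(r_v(J),y_1).\]
This is additive in $J$ and $G$-equivariant. Put $\varphi_e(y)=\rho_+(y)h_y(v,v')$. By \eqref{E:base}, the four terms in $D$ of \eqref{E:box} add up to
\[\omega_{v'}(J)-\omega_v(J)-\varphi_e(y_2)+\varphi_e(y_1).\]
This expression changes sign when $e$ is reversed. So we may fix one orientation of each edge, and use as multiplier the coefficient $z_\xi(e)$, with $\xi\in J$. The terms in $\omega$ then cancel at each vertex, because $z_\xi$ is a cycle. Summation by parts on $\Sph$ turns the others into
\[\sum_{(e,y)\bmod G}(z_{y+}-z_{y-})(e)\,\rho_+(y)\,h_y(v,v').\]
Fix $y=\ell^+$, where $\ell$ lifts $\beta$, and sum over the edges modulo the stabilizer of $y$. On the quotient annulus, $h_y$ is a cocycle with period $\len(\beta)$. By Lemma~\ref{L:chain} the sum is $m_\tau(\beta)\rho_+(y)\len(\beta)=m_\tau(\beta)\LL(\beta)$. The total is therefore $\LL(m_\tau)$.

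\emph{The terms in $k$.} Fix a lift $\lambda$ of $\alpha_r$, and let $\xi=\lambda^+$. Put $u(v)=1$ if $r_v(\xi)$ is on the left of $\lambda$, and $u(v)=0$ otherwise. The coefficient of $k_r$ in our sum is
\[\sum_{e=vv'}z_\xi(e)\bigl(u(v)-u(v')\bigr),\]
taken over the edges modulo the stabilizer of $\lambda$. Let $u_0$ be the indicator function of the vertices strictly on the left of $\lambda$. By Lemma~\ref{L:stair}(1), $u=u_0$ at distance more than $1$ from $\lambda$. So $u-u_0$ has finite support in the quotient. As $z_\xi$ is a cycle, we may replace $u$ by $u_0$. By Lemma~\ref{L:period}, the sum is then $\langle\tau,\vec\alpha_r\rangle$. The total is $\langle\tau,\vec k\rangle$, which proves \eqref{E:goal}.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:C} and~\ref{T:A}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:C}]
If $N\sigma=T+\sigma_\beta$ with $\beta$ filling, then $N\langle\sigma,\vec\alpha\rangle\ge\frac12i(\beta,\alpha)>0$ for every $\alpha$, by Proposition~\ref{P:trace}.

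Conversely, let $\sigma$ be positive and rational. The chain $Z_0=\sigma+A_0$ belongs to $W$. Its boundary has geodesic part $\gamma_+$ and circulation $\gamma_-$. We claim that it lies in the interior of $\mathcal C$.

Apply Lemma~\ref{L:span} to an integral basis of the circulations and to its negative. This gives a finite family of routes $c_j$, in which we include the $\Gamma_\beta$. Every circulation close to $\gamma_-$ can be written $\sum t_jc_j$ with $t_j\ge0$, where the coefficient of $\Gamma_\beta$ is close to $\gamma_-(\beta)$ and the other coefficients are small. For $Z\in W$ close to $Z_0$, write its circulation in this way, and put $\tau=Z-\sum t_jA(c_j)$. This class is close to $\sigma$ in a fixed space $H_2(M,L;\RR)$. Positivity is an open condition there by Theorem~\ref{T:B}, so $\tau$ is positive. The geodesic part of $\partial Z$ is close to $\gamma_+$, so its coefficients are positive. By Proposition~\ref{P:cone}, $Z\in\overline{\mathcal C}$. A convex subset of $W$ has the same interior as its closure, and the claim follows.

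Choose a filling collection, and one generator of type (b) for each of its components. Subtracting a small rational multiple of their sum from $Z_0$, we remain in $\mathcal C$. As $Z_0$ and all generators are rational, some multiple $NZ_0$ is a sum of generators that includes the chosen ones. Let $\beta$ be the sum of the geodesics that occur in its generators of type (b); it fills. Taking boundaries, we see that the routes and eights of this sum cut and paste $N\gamma_-$ into $N\gamma_++\beta+\bar\beta$. The equality itself reads $N\sigma=T+\sigma_\beta$.
\end{proof}

The link with Birkhoff sections is the following criterion. It is the theorem of Schwartzman and Fried \cite{Schw,Fri} for the blown-up flow, where a Markov partition reduces asymptotic cycles to periodic orbits; see \cite[\S\S3.3--3.4]{CD}. Note that the periodic orbits on a boundary torus are parallel to the trace of the stable manifold.

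\begin{theo}[Schwartzman, Fried]\label{T:Fried}
An integral class in $\mathcal A_m$ contains a Birkhoff section with boundary $-\vec m$ if and only if it is positive. Two such sections are isotopic if and only if they have the same class.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Theorem~\ref{T:B}, $P_m$ is the set of non-negative classes in $\mathcal A_m$, and it is defined by finitely many rational inequalities. It is bounded, since every non-zero class in $H^1(\Sigma;\RR)$ is negative on some closed geodesic. The positive classes are those for which the same inequalities are strict. They form an open subset of $\mathcal A_m$, which contains rational points if it is non-empty. By Theorems~\ref{T:Fried}, \ref{T:B} and~\ref{T:C} respectively, each of the conditions (1), (2) and (3) says that this set is non-empty.

Suppose that it contains a class $\sigma_0$. Every interior point of $P_m$ is of the form $t\sigma_0+(1-t)\sigma_1$ with $0<t\le1$ and $\sigma_1\in P_m$, so it is positive. Thus the positive classes form exactly the interior of $P_m$, and Theorem~\ref{T:Fried} gives the bijection.
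\end{proof}

\section{Extension to orientable 2-orbifolds}\label{S:orb}

Let $G$ now be any cocompact Fuchsian group. Say that $\gamma$ fills if the faces cut out by its walls are bounded. Let $i(\gamma,\alpha)$ be the number of walls crossed by a period of the axis of $\alpha$, and let $n(\gamma)$ be the number of orbits of 3-cells.

\begin{theo}
On the orbifold $\HH/G$, Theorem~\ref{T:B} holds apart from its last sentence, and Theorem~\ref{T:A} holds with condition \textup{(3)} omitted.
\end{theo}

\begin{proof}
A non-trivial elliptic element has no fixed point on $\Sph$, so it maps no proper closed arc into itself. Hence $G$ acts freely on the cells of $\HH\times\Sph$, the stabilizer of an endpoint of a wall is infinite cyclic, and the element $g$ in Lemma~\ref{L:cycle} is hyperbolic. With $g$ assumed hyperbolic in Lemma~\ref{L:period}, the proof of Theorem~\ref{T:B} is unchanged. The geodesic flow is still a transitive Anosov flow, so Theorem~\ref{T:Fried} applies, and the proof of Theorem~\ref{T:A} is unchanged too.
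\end{proof}

\section{Questions}

\noindent\textbf{On cutting and pasting.}
Theorem~\ref{T:B} describes all of $P_m$, whereas Theorem~\ref{T:C} describes only the positive classes, because we do not know whether the cone $\mathcal C$ is closed.

\begin{ques}
When $\mathcal A_m$ contains a positive class, does every rational point on the boundary of $P_m$ come from a cut-and-paste, with $\beta$ no longer filling?
\end{ques}

\begin{ques}
Is there an explicit bound, in terms of $m$, for the integer $N$ in Theorem~\ref{T:A}?
\end{ques}

\noindent\textbf{On the polytopes.}
The list of inequalities in Theorem~\ref{T:B} is in general redundant.

\begin{ques}
For a mixed boundary, which closed geodesics define the facets of $P_m$?
\end{ques}

\end{document}
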